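\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{corABC}[theoremABC]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\numberwithin{equation}{section}

\newcommand{\kund}{\underline{k}}
\newcommand{\lund}{\underline{l}}
\newcommand{\One}{\underline{1}}
\newcommand{\Vt}{\mathrm{Vert}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\LieMon}{\mathcal{L}ie\mathcal{M}on}
\newcommand{\Man}{\mathcal{M}an}
\newcommand{\fBialg}{f\text{-}\mathcal{B}ialg}
\newcommand{\fCoalg}{f\text{-}\mathcal{C}oalg}
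\newcommand{\fAlg}{f\text{-}\mathcal{A}lg}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bphi}{\boldsymbol{\phi}}

\title{An algebraic construction of the Morse $\infty$-functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By counting grafted flow graphs, Cazassus showed that Morse chains define an
$\infty$-functor from compact Lie monoids to $f$-bialgebras. We give a short
algebraic proof of this theorem. The singular chains of a monoid form a strict
bialgebra, and we move this structure and its functoriality to the Morse complex
by closed formulas. The only transversality needed is the one that defines Morse
complexes and pushforwards, and the choices made for different morphisms can be
unrelated.
\end{abstract}

\maketitle
\tableofcontents

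\section{Introduction}\label{sec:intro}

Cazassus, Hock and Mazuir \cite{CHM} defined $f$-bialgebras in order to describe
Lie group actions in Morse and Floer theory. These are bialgebras up to homotopy,
with operations indexed by pairs of forests. Cazassus \cite{Caz} assembled them
into a weak Kan complex $\fBialg$, and proved that Morse chains of compact Lie
monoids form an $\infty$-functor with this target. We give a short algebraic
proof of that theorem.

\begin{defi}\label{def:choice}
An object of $\LieMon$ is a closed smooth manifold, whose dimension may depend on
the component, with a smooth associative multiplication. No unit is required. A
morphism is a smooth multiplicative map.

A \emph{choice of perturbations} consists of a Morse datum on each object and,
for each morphism $\phi$, a regular smooth map $\widetilde\phi$ homotopic to
$\phi$ (see Section~\ref{ssec:Morse}). We write $\phi_*$ for the Morse
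pushforward of $\widetilde\phi$, and we require $\id_*=\id$.
\end{defi}

By an $\infty$-functor on an ordinary category we mean a simplicial map defined
on its nerve. As usual when taking nerves, we regard $\LieMon$ as small.

\begin{theoremABC}\label{th:main}
Choices of perturbations exist. For each of them there is an $\infty$-functor
$CM_*\colon\LieMon\to\fBialg$ which sends $G$ to an $f$-bialgebra whose
underlying complex is the Morse complex of $G$, and $\phi$ to a morphism whose
linear part is $\phi_*$. Morse cochains and pullbacks likewise extend to a
contravariant $\infty$-functor $CM^*\colon\LieMon\to\fBialg$.

Moreover, there is a natural transformation from $CM_*$ to the bialgebra of
singular chains whose linear parts are chain homotopy equivalences.
\end{theoremABC}

This contains \cite[Theorem~A]{Caz}. A \emph{coherent} choice of perturbations in
the sense of that paper provides, among other things, the data of
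Definition~\ref{def:choice}: the map $\widetilde\phi$ is $\phi$ composed on both
sides with flows of the perturbed pseudo-gradients. The condition $\id_*=\id$ is
forced on any simplicial map. The last sentence of Theorem~\ref{th:main} is an
addition to the original statement.

The proof in \cite{Caz} uses partially compactified spaces of grafted biforests,
tautological families over them, perturbations subject to six compatibility
conditions, and transversality, compactness and gluing for flow graphs. We
replace all of this by the following statement, applied to singular chains. Here
a \emph{$dg$ bialgebra} is a complex with an associative product $m$ and a
coassociative coproduct $\Delta$, both chain maps, such that
$\Delta m=(m\otimes m)\tau_{23}(\Delta\otimes\Delta)$, where $\tau_{23}$ swaps
the middle factors. No unit or counit is required. We will see that a $dg$
bialgebra is in particular an $f$-bialgebra.

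\begin{theoremABC}\label{th:alg}
Let $B$ be a functor from a small category $\Ccal$ to $dg$ bialgebras. Suppose
given a chain homotopy equivalence $e_x\colon M_x\to B_x$ for each object $x$,
and a chain map $g_\phi\colon M_x\to M_y$ for each $\phi\colon x\to y$, such that
$e_yg_\phi$ is homotopic to $B(\phi)e_x$ and $g_{\id}=\id$.

Then there is an $\infty$-functor $\Phi\colon\Ccal\to\fBialg$ such that $\Phi(x)$
has underlying complex $M_x$ and $\Phi(\phi)$ has linear part $g_\phi$. There is
also a natural transformation $\Phi\Rightarrow B$ with linear parts $e_x$.
\end{theoremABC}

As in \cite{Caz}, one deduces a statement for the category $\Man$ of closed
manifolds. Its targets $\fCoalg$ and $\fAlg$ are $\infty$-categories of
$A_\infty$-coalgebras and $A_\infty$-algebras.

\begin{corABC}\label{cor:Man}
Morse chains extend to an $\infty$-functor $\Man\to\fCoalg$, and Morse cochains
to a contravariant $\infty$-functor $\Man\to\fAlg$.
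\end{corABC}

\subsection{Related work}

From \cite{CHM,Caz} we use only definitions. Flow trees are also used by Mazuir
\cite{Maz} to construct $A_\infty$-morphisms between Morse complexes, and
explicit $\infty$-categories of $A_\infty$-algebras are studied by Joyce
\cite{Joy}.

Our main tool is the perturbation lemma \cite{Bro,Gug}, together with the tensor
trick \cite{GLS,HK}. Kontsevich and Soibelman \cite{KS} used such transfer to
relate Morse theory to a strict model, the de Rham complex. Saneblidze and Umble
\cite{SU} prove a transfer theorem for their $A_\infty$-bialgebras, which are a
different notion. The closest antecedent of our algebraic argument is Berglund's
work \cite{Ber}. Section~\ref{ssec:cuts} adapts his calculus of thick maps to
grids, and identity \eqref{eq:hsplit} plays the role of his pseudo-derivation
condition. What we add is that a single homotopy serves for rows and columns at
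once, that the deletion relations survive transfer, and that all linear parts can
be prescribed.

The comparison of Morse and singular chains through cellular filtrations goes
back to \cite{Mil}. See \cite{AZ} for another treatment of pushforwards.

\subsection{Organization of the paper}

Section~\ref{sec:background} contains the definitions and the classical results
that we quote, and Section~\ref{sec:outline} outlines the argument. In
Section~\ref{sec:target} we put the axioms of $\fBialg$ in a form free of signs.
In Section~\ref{sec:transfer} we transfer a $dg$ bialgebra along a contraction.
The results stated above are proved in Section~\ref{sec:functors}.
Section~\ref{sec:relation}, which is not needed for them, compares our
construction with the geometric one.

\section{Some background}\label{sec:background}

We work over a commutative unital ring $R$. Differentials have degree $-1$, and
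$\simeq$ means ``chain homotopic''. The Koszul rule applies whenever tensor
factors or maps move past one another, and we leave permutations of factors
implicit.

\subsection{Morse theory}\label{ssec:Morse}

A \emph{Morse datum} on a closed manifold $X$ is a Morse function with a negative
pseudo-gradient, standard in Morse charts, whose unstable and stable manifolds
$U_x$ and $S_y$ meet transversely. Such data exist \cite[Ch.~2]{AD}. The $U_x$
and $S_x$ are embedded open discs. We orient each $U_x$, which coorients $S_x$.
The Morse complex $CM_*(X)$ is freely generated by the critical points and graded
by the index, and its differential counts flow lines.\footnote{Some orientation
conventions change the differential by a sign depending only on the degree.
Rescaling generators degree by degree removes this sign and changes no
pushforward.}

\begin{theo}[{\cite{Lau}, \cite[Theorems~3.8 and~3.9]{Qin}}]\label{th:CW}
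The $U_x$ are the open cells of a CW decomposition of $X$, whose cellular chain
complex is $CM_*(X)$.
\end{theo}

Let $X$ and $Y$ carry Morse data. Call a smooth map $F\colon X\to Y$
\emph{regular} if $F|_{U_x}$ is transverse to $S_y$ whenever
$\ind x\leq\ind y$. Its \emph{Morse pushforward} is the signed count
\[
F_*x=\sum_{\ind y=\ind x}\#\bigl(U_x\cap F^{-1}(S_y)\bigr)\,y .
\]
The identity of $X$ is regular, and its pushforward is the identity.

Let $C_*(X)$ denote normalized singular chains, and $F_\#$ the map induced by
$F$.

\begin{theo}[{\cite[\S17]{EM}}]\label{th:EZ}
The Alexander--Whitney coproduct makes $C_*(X)$ a $dg$ coalgebra, naturally in
$X$. The shuffle map $\nabla\colon C_*(X)\otimes C_*(Y)\to C_*(X\times Y)$ is
natural and associative, and it is a morphism of $dg$ coalgebras.
\end{theo}

Composing $\nabla$ with the map induced by the multiplication of a monoid
therefore makes $C_*$ an ordinary functor from $\LieMon$ to $dg$ bialgebras.

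\subsection{Infinity categories}

A \emph{complex} in a graded linear category is an object $A$ with an
endomorphism $\alpha$ of degree $-1$ and square zero. Complexes form a $dg$
category, in which $\varphi\colon(A,\alpha)\to(A',\alpha')$ has differential
$\partial\varphi=\alpha'\varphi-(-1)^{\deg\varphi}\varphi\alpha$.

A simplicial map $\Phi$ from the nerve of a category $\Ccal$ to the $dg$ nerve
\cite[Construction~1.3.1.6]{Lur} of this $dg$ category amounts to the following.
Each object $x$ is assigned a complex $\Phi(x)$. Each string
$x_0\xleftarrow{\phi_1}x_1\leftarrow\cdots\xleftarrow{\phi_n}x_n$ with $n\geq1$
is assigned a morphism $\Phi(\phi_1,\dots,\phi_n)\colon\Phi(x_n)\to\Phi(x_0)$ of
degree $n-1$. These satisfy
\begin{multline}\label{eq:coh}
\partial\Phi(\phi_1,\dots,\phi_n)=\sum_{j=1}^{n-1}(-1)^j
\Bigl(\Phi(\phi_1,\dots,\phi_j\phi_{j+1},\dots,\phi_n)\\
-\Phi(\phi_1,\dots,\phi_j)\,\Phi(\phi_{j+1},\dots,\phi_n)\Bigr)
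\end{multline}
and, for compatibility with degeneracies,
\begin{equation}\label{eq:degen}
\Phi(\id)=1,\qquad
\Phi(\phi_1,\dots,\phi_n)=0\quad\text{if $n\geq2$ and some $\phi_j$ is an identity.}
\end{equation}

\subsection{\texorpdfstring{$f$}{f}-bialgebras}\label{ssec:fbialg}

We recall the definitions of \cite[\S2.3 and \S5.1]{Caz}. A \emph{type} is a pair
$t=(\kund,\lund)$ of nonempty sequences of positive integers
$\kund=(k_1,\dots,k_a)$ and $\lund=(l_1,\dots,l_b)$. Write
$|\kund|=k_1+\dots+k_a$, and let $\One_a$ be the sequence of $a$ ones. The
\emph{input grid} $\mathrm{in}(t)$ has $|\kund|$ rows and $b$ columns. The
\emph{output grid} $\mathrm{out}(t)$ has $a$ rows and $|\lund|$ columns. The
entries of a grid are ordered row by row. One passes from the input grid to the
output grid by merging the rows in consecutive groups of sizes $k_1,\dots,k_a$,
and dividing the $j$-th column into $l_j$ columns.

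The elementary steps of this process are the \emph{vertices} of $t$. Put
\begin{gather*}
\Vt(\kund)=\{1,\dots,|\kund|\}\setminus\{k_1,k_1+k_2,\dots,|\kund|\},\\
\Vt(t)=\Vt(\kund)\sqcup\Vt(\lund).
\end{gather*}
A vertex $u\in\Vt(\kund)$ merges the input rows $u$ and $u+1$, and a vertex
$u\in\Vt(\lund)$ separates the output columns $u$ and $u+1$. We order $\Vt(t)$ by
placing $\Vt(\kund)$ first, and write $v(\cdot)$ for the number of vertices. A
\emph{splitting} $t=t^1\sharp t^0$ is a way of performing $t$ as a type
$t^1=(\kund^1,\lund^1)$ followed by a type $t^0=(\kund^0,\lund^0)$. Splittings
correspond bijectively to decompositions $\Vt(t)=\Vt(t^0)\sqcup\Vt(t^1)$ into two
possibly empty subsets.

Let $\Fcal$ be the graded linear category called $(R,ud)\text{-}mod$ in
\cite{Caz}. Its objects are graded $R$-modules. A morphism $\varphi\colon A\to B$
of degree $\deg\varphi$ is a family of linear maps
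\[
\varphi_t=\varphi^{\kund}_{\lund}\colon
A^{\otimes\mathrm{in}(t)}\to B^{\otimes\mathrm{out}(t)}
\quad\text{of degree }\deg\varphi+v(t),
\]
indexed by all types. Its \emph{linear part} is $\varphi^1_1\colon A\to B$.
Composition is given by
\begin{equation}\label{eq:comp}
\begin{gathered}
(\psi\varphi)_t=\sum_{t=t^1\sharp t^0}(-1)^{s}\,\psi_{t^0}\varphi_{t^1},\\
s=\heartsuit_k+\heartsuit_l+v(\lund^0)v(t^1)+v(t^0)\deg\varphi .
\end{gathered}
\end{equation}
Here $\heartsuit_k$ counts the pairs $u<u'$ with $u\in\Vt(\kund^1)$ and
$u'\in\Vt(\kund^0)$, and $\heartsuit_l$ counts the pairs $u<u'$ with
$u\in\Vt(\lund^0)$ and $u'\in\Vt(\lund^1)$. The identity $1$ has $1_t=\id$ if
$v(t)=0$, and $1_t=0$ otherwise.

An \emph{$f$-bialgebra} is a complex $(A,\alpha)$ in $\Fcal$ that satisfies the
following \emph{simplification relations} and their mirror images. The mirror
image of a relation is obtained by exchanging $\kund$ with $\lund$, and rows with
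columns.
\begin{itemize}
\item[(T)] $\alpha^{\One_a}_{\One_b}$ is the differential induced by
$\alpha^1_1$ on the tensor power.
\item[(V)] If $k_j$ is the only entry of $\kund$ larger than $1$, then
$\alpha^{\kund}_{\One_b}=\id\otimes\alpha^{k_j}_{\One_b}\otimes\id$. If there are
several such entries, then $\alpha^{\kund}_{\One_b}=0$.
\item[(D)] Suppose that the largest entry of $\lund$ is $2$, that $k_j=1$, and
that deleting $k_j$ from $\kund$ leaves a nonempty sequence $\widehat{\kund}$.
Then
\[
\alpha^{\kund}_{\lund}=\alpha^{\widehat{\kund}}_{\lund}\otimes
(\widetilde\alpha_{l_1}\otimes\dots\otimes\widetilde\alpha_{l_b}),
\qquad\widetilde\alpha_1=\id,\quad\widetilde\alpha_2=\alpha^1_2,
\]
where the bracket acts on the row corresponding to $k_j$.
\end{itemize}
Its \emph{underlying complex} is $(A,\alpha^1_1)$, its product is $\alpha^2_1$
and its coproduct is $\alpha^1_2$. A \emph{morphism of $f$-bialgebras} is a
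closed morphism $\varphi$ of degree $0$ that satisfies the following relation and
its mirror image.
\begin{itemize}
\item[(W)] $\varphi^{\kund}_{\One_b}=
\varphi^{k_1}_{\One_b}\otimes\dots\otimes\varphi^{k_a}_{\One_b}$.
\end{itemize}

Finally, $\fBialg$ consists of those simplices of the $dg$ nerve of complexes in
$\Fcal$ whose $0$-faces are $f$-bialgebras and whose $1$-faces are morphisms of
$f$-bialgebras. Nothing more is asked of the higher faces. Using only the types
with $\kund=(1)$, or only those with $\lund=(1)$, gives $\fCoalg$ and $\fAlg$
respectively.

\section{Informal outline}\label{sec:outline}

A $dg$ bialgebra $A$ gives a complex $(A,\bd+\delta)$ in $\Fcal$, where $\bd$ is
the tensor differential and $\delta$ multiplies two rows or comultiplies one
column. Given a contraction of $A$ onto a complex $M$, the perturbation lemma
produces a differential $\alpha$ on $M$ in $\Fcal$, and a new contraction
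$(I,P,H)$. If $A$ depends functorially on an object of $\Ccal$, the morphisms
$P\phi_1H\phi_2\cdots H\phi_nI$ satisfy \eqref{eq:coh}. All this is formal, and
two points remain.

The first is the simplification relations. The classical tensor trick contracts a
tensor power one factor after another, so it is adapted to cutting an ordered set
into an initial and a final segment. No order on a grid does this for both rows
and columns. However, the homotopy can be described as acting on the first factor
that does not lie in $M$, and this description behaves well under \emph{every}
partition of the factors. Combined with a uniqueness statement in the
perturbation lemma, it gives (T), (V) and (W) in both directions. It also gives
(D).

The second is that the linear part of $P\phi I$ is a priori only homotopic to the
Morse pushforward. We make them equal by adding to the singular chains of $G$ one
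contractible summand for each morphism with target $G$, and storing the
difference there.

\section{The target weak Kan complex}\label{sec:target}

\subsection{Signs}

Attach to each vertex $u$ of a type $t$ a variable $\theta_u$ of degree $-1$, and
extend scalars to the exterior algebra on these variables. Let $\theta_t$ be the
product of the $\theta_u$ in \emph{decreasing} order, and put
\[
\varphi[t]=\varphi_t\,\theta_t .
\]
This has degree $\deg\varphi$ for every $t$.

\begin{lemma}\label{lem:signs}
One has $(\psi\varphi)[t]=\sum_{t=t^1\sharp t^0}\psi[t^0]\,\varphi[t^1]$.
\end{lemma}

\begin{proof}
Let $N$ be the number of pairs $u<u'$ with $u\in\Vt(t^1)$ and $u'\in\Vt(t^0)$.
Then
\[
N=\heartsuit_k+\bigl(v(\lund^0)v(\lund^1)-\heartsuit_l\bigr)+v(\kund^1)v(\lund^0),
\]
so $s\equiv N+v(t^0)\deg\varphi \pmod 2$ in \eqref{eq:comp}. On the other hand,
moving $\theta_{t^0}$ past $\varphi_{t^1}$ gives the sign
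$(-1)^{v(t^0)(\deg\varphi+v(t^1))}$, and
$\theta_{t^0}\theta_{t^1}=(-1)^{v(t^0)v(t^1)-N}\theta_t$. The product of these
two signs is $(-1)^s$.
\end{proof}

\subsection{Cuts}\label{ssec:cuts}

A \emph{row cut} is a pair of types $t'=(\kund',\One_b)$ and
$t''=(\kund'',\One_b)$. Concatenating $\kund'$ and $\kund''$ gives a type
$t't''=(\kund'\kund'',\One_b)$. A \emph{column cut} is the mirror notion. A
\emph{cut} is either of these, its kind being part of the data. The grids and the
vertex set of $t't''$ are the disjoint unions of those of $t'$ and $t''$.

A splitting of $t't''$ is the same thing as a splitting of $t'$ together with a
splitting of $t''$, so its two pieces are again cuts. The formula of
Lemma~\ref{lem:signs} therefore defines a graded linear category $\Fcal^{\cut}$,
whose morphisms are families as in $\Fcal$, but indexed by cuts. For
$\varphi,\psi\colon A\to B$ in $\Fcal$, define morphisms $A\to B$ in
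$\Fcal^{\cut}$ by
\[
\varphi^{\cut}[t',t'']=\varphi[t't''],\qquad
(\varphi\boxtimes\psi)[t',t'']=\varphi[t']\otimes\psi[t''].
\]
Then $(-)^{\cut}$ is a linear functor, $1\boxtimes1=1$, and the Koszul rule gives
\begin{equation}\label{eq:interchange}
(\varphi\boxtimes\psi)(\varphi'\boxtimes\psi')
=(-1)^{\deg\psi\,\deg\varphi'}\,\varphi\varphi'\boxtimes\psi\psi'.
\end{equation}

Call a morphism $\varphi$ of degree $0$ \emph{grouplike} if
$\varphi^{\cut}=\varphi\boxtimes\varphi$. Call an endomorphism $\alpha$
\emph{primitive} if $\alpha^{\cut}=\alpha\boxtimes1+1\boxtimes\alpha$. By
\eqref{eq:interchange}, composites of grouplike morphisms are grouplike.

\begin{lemma}\label{lem:cuts}
Grouplike morphisms satisfy \textup{(W)}, and primitive endomorphisms satisfy
\textup{(T)} and \textup{(V)}. The same holds for the mirror relations.
\end{lemma}

\begin{proof}
Since $\theta_{t't''}=\theta_{t''}\theta_{t'}$, we have
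\[
\varphi[t']\otimes\psi[t'']
=(-1)^{v(t')\deg\psi}(\varphi_{t'}\otimes\psi_{t''})\,\theta_{t't''}.
\]
The sign is $+1$ in every nonzero term that occurs in the two conditions, so they
read
\[
\varphi_{t't''}=\varphi_{t'}\otimes\varphi_{t''},\qquad
\alpha_{t't''}=\alpha_{t'}\otimes1_{t''}+1_{t'}\otimes\alpha_{t''}.
\]
Recall that $1_t=0$ when $t$ has a vertex. Cutting repeatedly between consecutive
entries of $\kund$, or of $\lund$, gives (W), (V) and their mirror images.
Cutting a grid into rows, and each row into entries, gives (T).
\end{proof}

\subsection{Strict bialgebras}\label{ssec:strict}

A type without vertices is just a grid $\Gamma$. Call a morphism of $\Fcal$
\emph{vertical} if it vanishes on all other types. Vertical morphisms compose
grid by grid. For a chain complex $(A,d)$, let $\bd$ be the vertical morphism
formed by the tensor differentials. It is primitive. For a chain map $\phi$, let
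$\bphi$ be the vertical morphism formed by the maps $\phi^{\otimes\Gamma}$. It is
grouplike, and $\phi\mapsto\bphi$ preserves composition and identities.

Now let $A$ be a $dg$ bialgebra. Define $\delta\colon A\to A$ of degree $-1$,
supported on the types with exactly one vertex, as follows. If the vertex merges
two rows, $\delta_t$ multiplies them entry by entry. If it divides a column,
$\delta_t$ applies $\Delta$ to each entry of that column. On the other entries
$\delta_t$ is the identity. Put $\beta=\bd+\delta$.

\begin{lemma}\label{lem:strict}
The endomorphism $\beta$ is primitive and $\beta^2=0$. If $\phi$ is a map of $dg$
bialgebras, then $\bphi\beta=\beta\bphi$.
\end{lemma}

\begin{proof}
Primitivity and the last assertion are immediate from the definition. Each
$\delta_t$ is a chain map and $\theta_u$ is odd, so $\bd\delta+\delta\bd=0$. The
morphism $\delta^2$ is supported on types with two vertices $u,u'$. The two
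orders of performing $u$ and $u'$ give the same linear map. For two row vertices
this follows from associativity, for two column vertices from coassociativity,
and for one of each from $\Delta m=(m\otimes m)\tau_{23}(\Delta\otimes\Delta)$.
As $\theta_u\theta_{u'}=-\theta_{u'}\theta_u$, the two terms cancel.
\end{proof}

\section{Transfer along a contraction}\label{sec:transfer}

\subsection{The perturbation lemma}

In any graded linear category, a \emph{contraction} of a complex $(A,d)$ onto a
complex $(M,d)$ consists of closed morphisms $i\colon M\to A$ and
$p\colon A\to M$ of degree $0$, and $h\colon A\to A$ of degree $1$, such that
\[
pi=1,\qquad dh+hd=ip-1,\qquad hi=0,\qquad ph=0,\qquad h^2=0 .
\]
The next lemma is classical \cite{Bro,Gug}, and its uniqueness part is in the
spirit of \cite{BL}. We include the proof because we use it in both $\Fcal$ and
$\Fcal^{\cut}$.

\begin{lemma}\label{lem:HPL}
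Let $(i,p,h)$ be a contraction, and let $\beta=d+\delta$ be another differential
on $A$ such that $1-h\delta$ and $1-\delta h$ are invertible. Put
\[
I=(1-h\delta)^{-1}i,\quad P=p(1-\delta h)^{-1},\quad
H=(1-h\delta)^{-1}h,\quad\alpha=P\beta I .
\]
\begin{itemize}
\item[(a)] $(M,\alpha)$ is a complex, and $(I,P,H)$ is a contraction of
$(A,\beta)$ onto it. Moreover $pI=Pi=1$, $hI=0$, $Ph=0$ and $\alpha=d+p\delta I$.
\item[(b)] If $J\colon M\to A$ satisfies $pJ=1$, $hJ=0$ and $\beta J=J\gamma$ for
some $\gamma$, then $J=I$ and $\gamma=\alpha$. If $Q\colon A\to M$ satisfies
$Qi=1$, $Qh=0$ and $Q\beta=\gamma Q$ for some $\gamma$, then $Q=P$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) From $I=i+h\delta I$ and $P=p+P\delta h$ we get $pI=Pi=1$, $hI=0$ and $Ph=0$,
and then $PI=1$. Since also $H=h(1-\delta h)^{-1}$, the composites $HI$, $PH$ and
$H^2$ vanish. Next,
\begin{align*}
&(1-h\delta)(\beta H+H\beta+1)(1-\delta h)\\
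&\qquad=(1-h\delta)\beta h+h\beta(1-\delta h)+(1-h\delta)(1-\delta h)\\
&\qquad=dh+hd+1-h(\beta^2-d^2)h\;=\;ip .
\end{align*}
Thus $\beta H+H\beta=IP-1$, and in particular $IP$ commutes with $\beta$. It
follows that $I\alpha=\beta I$, $\alpha P=P\beta$ and $\alpha^2=P\beta^2I=0$.
Finally $\alpha=pI\alpha=p\beta I=d+p\delta I$.

(b) We have $h\beta J=hJ\gamma=0$, so
\[
i-J=(ip-1)J=(dh+hd)J=hdJ=-h\delta J .
\]
Hence $J=I$, and $\gamma=pJ\gamma=p\beta I=\alpha$. In the same way $Q\beta h=0$
gives $p-Q=Qdh=-Q\delta h$, hence $Q=P$.
\end{proof}

\subsection{The homotopy on grids}

Let $(i,p,h)$ be a contraction of an ordinary chain complex $A$ onto $M$. Use $i$
to write $A=M\oplus K$ with $K=\ker p$. Then $h$ vanishes on $M$ and preserves
$K$, where $dh+hd=-1$. For a finite ordered set $\Gamma$ we get a decomposition
into subcomplexes
\[
A^{\otimes\Gamma}=\bigoplus_{S\subset\Gamma}A_S ,
\]
in which $A_S$ has the factor $K$ at the positions in $S$, and $M$ elsewhere. Let
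$h_\Gamma$ be zero on $A_\emptyset$. For $S\neq\emptyset$, let it act on $A_S$ by
applying $h$ at the position $\min S$. Checking on each summand, one sees that
$(i^{\otimes\Gamma},p^{\otimes\Gamma},h_\Gamma)$ is a contraction.

Let $\Gamma=\Gamma'\sqcup\Gamma''$ be any partition, with the induced orders on
the parts. The three maps $h_\Gamma$, $h_{\Gamma'}\otimes1$ and
$1\otimes h_{\Gamma''}$ preserve every $A_S$. The first agrees with the second on
$A_S$ if $\min S\in\Gamma'$, and with the third otherwise. So, if $E$ is the
projection onto the summands with $S\neq\emptyset$ and $\min S\in\Gamma'$,
\begin{equation}\label{eq:hsplit}
\begin{aligned}
h_\Gamma&=E\,(h_{\Gamma'}\otimes1)+(1-E)(1\otimes h_{\Gamma''})\\
&=(h_{\Gamma'}\otimes1)\,E+(1\otimes h_{\Gamma''})(1-E).
\end{aligned}
\end{equation}

\subsection{The simplification relations}

Assume now that $A$ is a $dg$ bialgebra. Letting $\Gamma$ range over all grids
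gives vertical morphisms $(\bi,\bp,\bh)$, which form a contraction of $(A,\bd)$
onto $(M,\bd)$ in $\Fcal$. The morphisms $(\bh\delta)^n$ and $(\delta\bh)^n$ are
supported on types with $n$ vertices, so geometric series invert $1-\bh\delta$
and $1-\delta\bh$. Lemmas~\ref{lem:strict} and~\ref{lem:HPL} thus provide
$I,P,H,\alpha$ in $\Fcal$, with
\begin{equation}\label{eq:alpha}
\alpha=\bd+\sum_{n\geq1}\bp\,\delta(\bh\delta)^{n-1}\bi .
\end{equation}
In particular
\begin{equation}\label{eq:low}
I^1_1=i,\quad P^1_1=p,\quad\alpha^1_1=d,\quad
\alpha^2_1=p\,m\,(i\otimes i),\quad\alpha^1_2=(p\otimes p)\Delta i .
\end{equation}

\begin{prop}\label{prop:transfer}
The complex $(M,\alpha)$ is an $f$-bialgebra, and $I$ and $P$ are grouplike.
\end{prop}

\begin{proof}
\emph{Step 1: $I$ and $P$ are grouplike and $\alpha$ is primitive.} Apply the
functor $(-)^{\cut}$ to the contraction $(\bi,\bp,\bh)$ and to $\beta$. We obtain
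data as in Lemma~\ref{lem:HPL} in the category $\Fcal^{\cut}$, for which the
lemma returns $I^{\cut},P^{\cut},H^{\cut},\alpha^{\cut}$. We check the
hypotheses of part (b) for
\[
J=I\boxtimes I,\qquad Q=P\boxtimes P,\qquad
\gamma=\alpha\boxtimes1+1\boxtimes\alpha .
\]
Since $\bi$ and $\bp$ are grouplike and $\beta$ is primitive, part (a) and
\eqref{eq:interchange} give
\[
\bp^{\cut}J=1,\qquad Q\,\bi^{\cut}=1,\qquad
\beta^{\cut}J=J\gamma,\qquad Q\beta^{\cut}=\gamma Q .
\]
A cut without vertices partitions a grid into two subgrids, and the order of the
grid induces the row by row order on both. The corresponding projections $E$,
extended by zero to the other cuts, form an endomorphism $\bE$ of $A$ in
$\Fcal^{\cut}$. Then \eqref{eq:hsplit} says
\begin{align*}
\bh^{\cut}&=\bE(\bh\boxtimes1)+(1-\bE)(1\boxtimes\bh)\\
&=(\bh\boxtimes1)\bE+(1\boxtimes\bh)(1-\bE).
\end{align*}
The first line and $\bh I=0$ give $\bh^{\cut}J=0$. The second line and $P\bh=0$
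give $Q\bh^{\cut}=0$. By Lemma~\ref{lem:HPL}(b) we conclude that $I^{\cut}=J$,
$P^{\cut}=Q$ and $\alpha^{\cut}=\gamma$. In view of Lemma~\ref{lem:cuts}, only
(D) and its mirror image remain.

\emph{Step 2: the relation \textup{(D)}.} Let $t=(\kund,\lund)$ and
$\widehat t=(\widehat{\kund},\lund)$ be as in (D). Their vertex sets are
identified as ordered sets. By \eqref{eq:alpha} and Lemma~\ref{lem:signs},
\[
\alpha[t]=\sum_{(u_1,\dots,u_n)}
\bp\,(\delta_{u_n}\theta_{u_n})\,\bh\cdots\bh\,(\delta_{u_1}\theta_{u_1})\,\bi ,
\]
where the sum runs over all orderings of $\Vt(t)$, and $\delta_u$ is the
component of $\delta$ that performs $u$ at the given stage. The row $\rho$
corresponding to $k_j=1$ is never merged with another. So each intermediate grid
is $\Gamma=\widehat\Gamma\sqcup\rho$, and
$\delta_u=\widehat\delta_u\otimes\tau_u$, where $\widehat\Gamma$ and
$\widehat\delta_u$ are the grid and the map in the corresponding term of
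$\alpha[\widehat t\,]$. The map $\tau_u$ is either the identity or $\Delta$
applied to one entry of $\rho$.

No entry of $\lund$ exceeds $2$, so an entry of $\rho$ created by $\Delta$ is not
touched by any later $\tau_u$. Recall that $\bh$ preserves each summand $A_S$.
Hence a component in which such an entry lies in $K$ keeps it in $K$ to the end,
and is killed by $\bp$. We may therefore replace $\Delta$ by
$(ip\otimes ip)\Delta$ in every $\tau_u$.

After this replacement, all entries of $\rho$ lie in $M$ at every stage. On
$A^{\otimes\widehat\Gamma}\otimes M^{\otimes\rho}$ we have
$h_\Gamma=h_{\widehat\Gamma}\otimes1$. Using \eqref{eq:low}, we see that each
term of $\alpha[t]$ is the corresponding term of $\alpha[\widehat t\,]$ tensored
with $\widetilde\alpha_{l_1}\otimes\dots\otimes\widetilde\alpha_{l_b}$. No sign
appears, since all maps acting on $\rho$ have degree $0$. This proves (D).

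For the mirror relation, $\rho$ is a column that is never divided, and no entry
of $\kund$ exceeds $2$. An entry of $\rho$ created by $m$ is then never
multiplied again, and the same argument applies with $m$ replaced by $ip\,m$.
\end{proof}

The \emph{trivial contraction} $i=p=\id$, $h=0$ gives $I=P=1$, $H=0$ and
$\alpha=\beta$. So $(A,\beta)$ is itself an $f$-bialgebra. This is how we regard
$dg$ bialgebras in Theorems~\ref{th:main} and~\ref{th:alg}.

\section{Construction of the functors}\label{sec:functors}

\subsection{Transfer of a functor}

Formula \eqref{eq:Phi} below is the usual formula for transferring a module
structure, written for a category.

\begin{prop}\label{prop:functor}
Let $A$ be a functor from $\Ccal$ to $dg$ bialgebras. For each object $x$, let
$(i_x,p_x,h_x)$ be a contraction of $A_x$ onto a complex $M_x$, and let
$I_x,P_x,H_x,\alpha_x$ be as in Proposition~\ref{prop:transfer}. Write $\bphi$
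for the vertical morphism associated with $A(\phi)$. Then
\begin{equation}\label{eq:Phi}
\begin{gathered}
\Phi(x)=(M_x,\alpha_x),\\
\Phi(\phi_1,\dots,\phi_n)
=P_{x_0}\,\bphi_1\,H_{x_1}\,\bphi_2\cdots H_{x_{n-1}}\,\bphi_n\,I_{x_n}
\end{gathered}
\end{equation}
defines an $\infty$-functor $\Ccal\to\fBialg$. For $\phi\colon x\to y$, the
linear part of $\Phi(\phi)$ is $p_yA(\phi)i_x$.
\end{prop}

\begin{proof}
The morphisms $I$, $P$ and $\bphi$ are closed of degree $0$, and
$\partial H=IP-1$. So $\partial\Phi(\phi_1,\dots,\phi_n)$ is the sum over $j$ of
the words obtained by replacing the $j$-th factor $H$ by $(-1)^j(1-IP)$. This is
\eqref{eq:coh}. The conditions \eqref{eq:degen} follow from $PI=1$ and the
vanishing of $PH$, $H^2$ and $HI$.

By Proposition~\ref{prop:transfer}, $\Phi(x)$ is an $f$-bialgebra, and
$\Phi(\phi)=P_y\bphi I_x$ is a composite of grouplike morphisms. By
Lemma~\ref{lem:cuts} it is a morphism of $f$-bialgebras. Its linear part is given
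by \eqref{eq:low}.
\end{proof}

\subsection{Prescribing the linear parts}\label{ssec:cones}

\begin{proof}[Proof of Theorem~\ref{th:alg}]
Let $r_x$ be a homotopy inverse of $e_x$, and let $\iota_x\colon M_x\to L_x$ be
the inclusion of $M_x$ into the mapping cone of its identity. The complex $L_x$
is contractible, and $\iota_x$ is split injective as a map of graded modules. A
null-homotopic map $du+ud$ defined on $M_x$ extends to a chain map on $L_x$: it
suffices to extend $u$. For each $\phi\colon x\to y$ we can therefore choose a
chain map $w_\phi\colon L_x\to M_y$ with
\[
w_\phi\,\iota_x=g_\phi-r_yB(\phi)e_x .
\]
Put
\[
A_y=B_y\oplus\bigoplus_{\phi\colon x\to y}L_x ,
\]
with one summand for each morphism with target $y$. Extend the product and
coproduct of $B_y$ by zero. Let $A(\psi)$ act by $B(\psi)$ on the first summand,
and map the summand indexed by $\phi$ identically to the one indexed by
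$\psi\phi$. Then $A$ is a functor to $dg$ bialgebras. The projections
$A_y\to B_y$ form a natural transformation, and they are chain homotopy
equivalences.

Let $i_y=(e_y,\iota_y)\colon M_y\to A_y$, where $\iota_y$ lands in the summand
indexed by $\id_y$. Let $p_y\colon A_y\to M_y$ be $r_y$ on $B_y$ and $w_\phi$ on
the summand indexed by $\phi$. Then
\begin{equation}\label{eq:exact}
p_yA(\phi)i_x=r_yB(\phi)e_x+w_\phi\iota_x=g_\phi .
\end{equation}
In particular $p_yi_y=\id$. The map $i_y$ is a homotopy equivalence, because its
composite with the projection to $B_y$ is $e_y$. So $i_yp_y\simeq\id$, and the
direct summand $\ker p_y$ has an endomorphism $\sigma$ with
$d\sigma+\sigma d=1$. Following \cite{LS}, let $h_y$ be $-\sigma d\sigma$ on
$\ker p_y$ and zero on $i_y(M_y)$. Since $d\sigma d=d$, we have
$dh_y+h_yd=i_yp_y-1$. Since $\sigma^2$ commutes with $d$, we have $h_y^2=0$. Thus
$(i_y,p_y,h_y)$ is a contraction. Proposition~\ref{prop:functor} and
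\eqref{eq:exact} give the required $\Phi$.

Finally, view the projection $A\Rightarrow B$ as a functor on
$\Ccal\times\{0\to1\}$. Apply Proposition~\ref{prop:functor} to it, with the
contractions above on the $A_x$ and the trivial ones on the $B_x$. The result is
a simplicial map $N(\Ccal)\times\Delta^1\to\fBialg$ which restricts to $\Phi$ and
$B$ at the two ends. Its component at $x$ has linear part $e_x$.
\end{proof}

\subsection{Morse chains and singular chains}

The following lemma is standard in homology. We need it up to chain homotopy, so
we give the proof.

\begin{lemma}\label{lem:compare}
For closed manifolds $X$ with Morse data, there are chain homotopy equivalences
$e_X\colon CM_*(X)\to C_*(X)$ with the following property. For every regular map
$F\colon X\to Y$, the pushforward $F_*$ is a chain map and
$e_YF_*\simeq F_\#e_X$.
\end{lemma}

\begin{proof}
A finite filtration $\emptyset=X_{-1}\subset X_0\subset X_1\subset\dots$ of a
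space $X$ is \emph{cellular} if $H_j(X_n,X_{n-1})=0$ for $j\neq n$. Its cellular
complex is $W_n=H_n(X_n,X_{n-1})$. Put
\[
\widetilde C_n=\{c\in C_n(X_n)\ :\ dc\in C_{n-1}(X_{n-1})\}.
\]
The evident chain maps $W\leftarrow\widetilde C\to C_*(X)$ are natural for
filtered maps. By definition, $H_n(\widetilde C)$ is the quotient of $H_n(X_n)$
by the kernel of $H_n(X_n)\to H_n(X_{n+1})$. The usual computation of cellular
homology \cite[V.1]{Dol} identifies this quotient, through these maps, with both
$H_n(W)$ and $H_n(X)$. So we have an isomorphism $W\to C_*(X)$ in the derived
category, natural for filtered maps.

Apply this to the skeleta $X^n=\bigcup_{\ind x\leq n}U_x$, for which $W=CM_*(X)$
by Theorem~\ref{th:CW}. Between bounded below complexes of free modules,
morphisms in the derived category are homotopy classes of chain maps. Hence the
isomorphism is represented by a homotopy equivalence $e_X$.

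On $Y$ we also use the filtration $Y^{(n)}=\bigcup_{\ind y\leq n}S_y$. By
Theorem~\ref{th:CW} for the opposite Morse datum, the $S_y$ are the open cells of
a CW decomposition. So $Y^{(n)}$ is open, and $Y^{(n)}\setminus Y^{(n-1)}$ is a
closed submanifold of it, of codimension $n$, whose components are the cooriented
discs $S_y$ with $\ind y=n$. By excision and the Thom isomorphism this filtration
is cellular, and intersection numbers with the $S_y$ identify
$H_n(Y^{(n)},Y^{(n-1)})$ with $CM_n(Y)$.

If $F$ is regular, then $F(U_x)$ misses $S_y$ whenever $\ind x<\ind y$. Thus $F$
is a filtered map $X^\bullet\to Y^{(\bullet)}$. It sends the cell $U_x$ to the
class with intersection numbers $\#(U_x\cap F^{-1}(S_y))$, so it induces $F_*$ on
cellular complexes. In particular $\id_Y\colon Y^\bullet\to Y^{(\bullet)}$
induces the identity. It follows that the cellular complex of $Y^{(\bullet)}$ is
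$CM_*(Y)$, differential included, and that its isomorphism with $C_*(Y)$ is
represented by $e_Y$. Naturality for $F$ now gives the lemma.
\end{proof}

\subsection{The functors from \texorpdfstring{$\LieMon$}{LieMon}}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose a Morse datum on each object. Regularity consists of finitely many
transversality conditions, so by the parametric transversality theorem every
smooth map is homotopic to a regular one. Leaving identities unperturbed, we
obtain a choice of perturbations.

Now fix any such choice. By Theorem~\ref{th:EZ} and Lemma~\ref{lem:compare},
Theorem~\ref{th:alg} applies to $B=C_*$, $M_G=CM_*(G)$ and $g_\phi=\phi_*$.
Indeed, for $\phi\colon G\to G'$,
\[
e_{G'}\phi_*\simeq\widetilde\phi_\#\,e_G\simeq\phi_\#\,e_G .
\]
This gives the $\infty$-functor $\Phi=CM_*$ and the natural transformation.

The cochain functor is obtained by transposition. For a linear map $f$ between
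finitely generated free graded modules, let
$f^\vee\xi=(-1)^{|f||\xi|}\xi\circ f$. Then
$(gf)^\vee=(-1)^{|f||g|}f^\vee g^\vee$ and
$(f\otimes g)^\vee=f^\vee\otimes g^\vee$. For $t=(\kund,\lund)$, put
$t^\vee=(\lund,\kund)$. This exchanges and transposes the two grids, keeps the
set of vertices, and reverses splittings. Given a morphism $\varphi\colon M\to M'$
in $\Fcal$ between such modules, define
$\varphi^\dagger\colon M'^\vee\to M^\vee$ by
\[
\varphi^\dagger[t^\vee]=(\varphi_t)^\vee\,\theta_t,\qquad\text{that is,}\qquad
(\varphi^\dagger)^{\lund}_{\kund}
=(-1)^{v(\kund)v(\lund)}\bigl(\varphi^{\kund}_{\lund}\bigr)^\vee .
\]
The last sign is $+1$ on $\alpha^1_2$, on $\alpha^2_1$ and on every term of (T),
(V) and (W), and it is the same on both sides of (D). So $\dagger$ turns each
simplification relation into its mirror image. We have $1^\dagger=1$, and
Lemma~\ref{lem:signs} gives
$(\psi\varphi)^\dagger=(-1)^{\deg\psi\,\deg\varphi}\varphi^\dagger\psi^\dagger$.
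Hence $(M^\vee,\alpha^\dagger)$ is an $f$-bialgebra when $(M,\alpha)$ is, and
$\partial(\varphi^\dagger)=-(\partial\varphi)^\dagger$.

With $\epsilon_n=(-1)^{n(n-1)/2}$, set
\[
CM^*(G)=(M_G^\vee,\alpha_G^\dagger),\qquad
CM^*(\phi_n,\dots,\phi_1)=\epsilon_n\,\Phi(\phi_1,\dots,\phi_n)^\dagger .
\]
The conditions \eqref{eq:degen} are clear. Since
\[
\epsilon_n=(-1)^{n-1}\epsilon_{n-1}\qquad\text{and}\qquad
\epsilon_{n-1}=(-1)^{(j-1)(n-j-1)}\epsilon_j\,\epsilon_{n-j},
\]
applying $-\epsilon_n(\cdot)^\dagger$ to \eqref{eq:coh} gives \eqref{eq:coh} for
$CM^*$ on the opposite category, the $j$-th term becoming the $(n-j)$-th. The
underlying complexes and linear parts of $CM^*$ are the duals of the Morse
complexes and pushforwards.
\end{proof}

\subsection{Proof of the corollary}

\begin{proof}[Proof of Corollary~\ref{cor:Man}]
The product $x\cdot y=x$ is associative and preserved by every map, so it embeds
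$\Man$ in $\LieMon$. The types with $\kund=(1)$ are closed under splitting, and
so are those with $\lund=(1)$. Discarding the other types therefore gives
simplicial maps from $\fBialg$ to $\fCoalg$ and to $\fAlg$. Compose these with
the functors of Theorem~\ref{th:main}.
\end{proof}

\section{Relation with the geometric construction}\label{sec:relation}

Our functor has the same differentials and pushforwards as the one in \cite{Caz}.
By \eqref{eq:low}, its product and coproduct are $r\,m\,(e\otimes e)$ and
$(r\otimes r)\Delta e$. These are the Pontryagin product and the
Alexander--Whitney coproduct, moved to Morse chains. One can also make them equal
to counts of $Y$-shaped flow graphs. Give $G\times G$ the product Morse datum, so
that $CM_*(G\times G)=CM_*(G)\otimes CM_*(G)$.

\begin{prop}
For each $G$, let $m_G$ and $\Delta_G$ be the Morse pushforwards of regular maps
homotopic to the multiplication and to the diagonal. The functor $CM_*$ of
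Theorem~\ref{th:main} can be chosen so that $\alpha^2_1=m_G$ and
$\alpha^1_2=\Delta_G$ for every $G$.
\end{prop}

\begin{proof}
We use the notation of Section~\ref{ssec:cones}, without the subscript $G$. The
cells of $G\times G$ are products of cells. The shuffle map sends
$\widetilde C\otimes\widetilde C$ into $\widetilde C$ and induces the cross
product on cellular chains, so $e_{G\times G}\simeq\nabla(e\otimes e)$. The
Alexander--Whitney map is a homotopy inverse of $\nabla$, so
Lemma~\ref{lem:compare} shows that
\[
\mu=m_G-r\,m\,(e\otimes e)\qquad\text{and}\qquad
\nu=\Delta_G-(r\otimes r)\Delta e
\]
are null-homotopic. Let $T$ be the desuspension of the cone $L$, and let
$q\colon T\to M$ be the canonical chain map, which is split surjective as a map
of graded modules. By extending, respectively lifting, a null-homotopy, we find
chain maps $\bar\mu\colon L^{\otimes2}\to M$ and
$\bar\nu\colon M\to T^{\otimes2}$ with $\bar\mu(\iota\otimes\iota)=\mu$ and
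$(q\otimes q)\bar\nu=\nu$.

In Section~\ref{ssec:cones}, replace $L$ by the contractible complex
$L\oplus L^{\otimes2}\oplus T\oplus T^{\otimes2}$. Give it the product and
coproduct whose only nonzero components are the identities
$L\otimes L\to L^{\otimes2}$ and $T^{\otimes2}\to T\otimes T$. It is a $dg$
bialgebra, because both sides of each axiom vanish. Form $A_y$ as a direct sum of
bialgebras. Replace $\iota$ by $(\iota,0,0,\bar\nu)$, replace $w_{\id}$ by
$(w_{\id},\bar\mu,q,0)$, and extend the other $w_\phi$ by zero. Then
\eqref{eq:exact} and the rest of the proof are unchanged, while the product and
coproduct in \eqref{eq:low} gain the terms $\mu$ and $\nu$.
\end{proof}

The higher operations are given by \eqref{eq:alpha} and \eqref{eq:Phi}, and not
by counts of flow graphs. We do not claim that they coincide with those of
\cite{Caz}, and we do not prove that the two $\infty$-functors are equivalent.
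Neither statement is part of the theorem. Our method relies on having a strict
model, here singular chains, so it does not replace the geometric approach in the
Floer-theoretic settings considered in \cite{CHM}.

\end{document}
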